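\documentclass[10pt,fleqn]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmz}{Theorem 0}
\newcounter{rmkctr}
\newcommand{\rmk}{\refstepcounter{rmkctr}\smallskip\noindent{\bf\thermkctr. }}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dy}{\partial}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Att}{\mathcal{A}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\Um}{\mathcal{U}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\FD}{\mathsf{D}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal Accuracy of the Slow Manifold]{Optimal Accuracy of the Slow Manifold\\ in the Primitive Equations}
\author{Claude}
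\date{Autonomous unpublished manuscript}
\keywords{Slow manifold, exponential asymptotics, primitive equations}

\begin{abstract}
We study the forced--dissipative primitive equations in a periodic box at small Rossby number $\eps$. For every steady forcing in $L^2$, the global attractor lies within $\exp(-a/\eps)$ of a finite-dimensional slow manifold. Temam and Wirosoetisno had obtained $\exp(-\sigma/\eps^{1/4})$ for Gevrey forcing. The new rate is optimal: in almost every box there is a steady trigonometric forcing for which, along a sequence $\eps\to0$, no uniformly Lipschitz slow manifold does better than $\exp(-C/\eps)$. At leading order, we improve the bound on the ageostrophic component from $\sqrt\eps$ to the optimal $\eps$.
\end{abstract}

\maketitle

\section{Introduction}

A rapidly rotating, strongly stratified fluid supports slow vortical motion and fast inertia--gravity waves. A \emph{slow manifold} \cite{lorenz} expresses the fast variable $W^\eps$ as a function of the slow variable $W^0$. The simplest one, $W^\eps=0$, is geostrophic balance. Our aim is to determine how accurately such a relation can describe the long-time dynamics of the primitive equations as the Rossby number $\eps$ tends to zero.

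The closest earlier work is that of Temam and Wirosoetisno \cite{tw10}; see also \cite{tw07} and the review \cite{tw11}. They showed that eventually $|W^\eps|\le K\sqrt\eps$ for slowly varying forcing in $H^2$. For steady Gevrey forcing they constructed a function $U^*$ such that eventually
\[
|W^\eps-U^*(W^0)|\le K\exp(-\sigma/\eps^{1/4}).
\]
We know of no later improvement of these bounds. The exponent $1/4$ results from balancing a Fourier truncation against an asymptotic series, as in Matthies \cite{matthies}. For analytic ordinary differential equations the accuracy is $\exp(-a/\eps)$ \cite{neishtadt,mackay}, and this extends to evolution equations in which only the fast vector field is unbounded \cite{kw}. In our problem the slow vector field is unbounded too. In the opposite direction, exponential asymptotics shows that waves are emitted spontaneously in the Lorenz--Krishnamurthy model \cite{vanneste} and in an unbounded shear flow \cite{vy}. We know of no rigorous lower bound for the attractor of the primitive equations.

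We show that the correct order is $\exp(-a/\eps)$. Theorem~\ref{t:ho} gives this accuracy for every steady forcing in $L^2$. If the forcing is Gevrey, the manifold can also be taken analytic, with a normal velocity of the same order (Lemma~\ref{t:man}). Theorem~\ref{t:low} gives a lower bound $\exp(-C/\eps)$ for a smooth, purely geostrophic forcing independent of $\eps$. At leading order, Theorem~\ref{t:o1} gives the sharp bound $|W^\eps|\le K\eps$.

\medskip
The upper bound rests on analyticity in time rather than in space. Solutions on the attractor extend to a strip of complex times whose width does not depend on $\eps$. Along the imaginary axis, viscosity conserves energy and the waves grow or decay at a rate of at least $1/\eps$. A wave that stays bounded across the strip is therefore exponentially small on the real axis.

Several ingredients come from earlier work. The absence of fast--fast--slow resonances is classical \cite{em} and is also central in \cite{tw10}. Shifts into imaginary time are familiar in averaging theory \cite{treschev}, and boundary value problems in real time are used to compute balanced states in \cite{gmo}. We bound Dirichlet quotients by logarithms as in \cite{kukavica,pr}, and we obtain a manifold by Lipschitz extension as in the theory of approximate inertial manifolds \cite{fmt}.

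For the lower bound, we perturb a two-dimensional heteroclinic orbit by a mode of small vertical wavenumber. The passage along the orbit excites an inertial oscillation, which outlives the slow part of the perturbation. Its amplitude is bounded from below using the theorems of Liouville and Remez.

\medskip
Sections \ref{s:pe} and~\ref{s:nm} describe the equations and their normal modes. Section~\ref{s:o1} contains the leading-order estimate, Section~\ref{s:ho} the exponential estimate, and Section~\ref{s:low} the lower bound. The appendix proves an a priori bound that is uniform in $\eps$.

\section{The Primitive Equations}\label{s:pe}

\subsection{Setup}
The setting is that of \cite{tw10}:
\begin{equation}\label{q:pe}\begin{aligned}
&\dy_tv+\eps^{-1}(v^\perp+\nabla_2p)+u\cdot\nabla v=\mu\Delta v+f_v,\\
&\dy_t\rho-\eps^{-1}u^3+u\cdot\nabla\rho=\mu\Delta\rho+f_\rho,\\
&\nabla\cdot u=0,\qquad \rho=-\dy_zp.
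\end{aligned}\end{equation}
Here $v=(u^1,u^2)$, $u=(v,u^3)$, $v^\perp=(-u^2,u^1)$ and $\nabla_2=(\dy_x,\dy_y)$. We also write $\nabla^\perp=(-\dy_y,\dy_x)$. All fields have periods $L_1,L_2,L_3$ in $x,y,z$. The fields $v$ and $p$ are even in $z$, while $u^3$ and $\rho$ are odd. In particular $u^3=-\int_0^z\nabla_2\cdot v$.

Let $H$ be the space of mean-zero $W=(v,\rho)\in L^2$ with these symmetries and with $\nabla_2\cdot\int_0^{L_3}v\dd z=0$. In terms of Fourier coefficients, we put
\[
|W|_s^2=\sum_k|k|^{2s}|W_k|^2,\qquad |W|=|W|_0,\qquad |W|_{G^\sigma}^2=\sum_k\ex^{2\sigma|k|}|W_k|^2 .
\]
The orthogonal projection onto the modes $|k|\le\kappa$ is $\Pi_\kappa$. Generic constants $c$ depend only on $\mu$ and the box. Generic constants $K$ may also depend on the bounds in the hypotheses, but never on $\eps$.

\subsection{Canonical form and regularity results}
Projecting \eqref{q:pe} orthogonally onto $H$ gives
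\begin{equation}\label{q:dW}
\dy_tW+\Lambda W+B(W,W)=f,\qquad \Lambda=A+\eps^{-1}L,\qquad A=-\mu\Delta .
\end{equation}
Here $LW$ is the projection of $(v^\perp+\nabla_2p,-u^3)$, and $B(W,\hat W)$ is that of $u\cdot\nabla\hat W$. The operator $L$ is a skew-adjoint Fourier multiplier, and $(B(W,\hat W),\hat W)=0$ for real fields. We write
\[
B'(W)Z=B(W,Z)+B(Z,W).
\]
Since $L$ commutes with $A$, we have $|\ex^{-t\Lambda}g|_s\le ct^{-s/2}|g|$ for $0\le s\le2$, uniformly in $\eps$. For fixed $\eps$ the operator $\Lambda$ is sectorial, so the local theory of \cite[Ch.~3]{henry} applies.

\begin{thmz}[\cite{ct,petcu}; see {\cite[Theorem 0]{tw10}}]
For fixed $\eps>0$, $W_0\in H\cap H^1$ and $f\in L^\infty(\Real_+;H)$, equation \eqref{q:dW} has a unique solution $W\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$ with $W(0)=W_0$.
\end{thmz}

All solutions below are of this class. We do not use the bounds that accompany Theorem~0. They rest on $L^6$ estimates in which the terms of order $1/\eps$ do not cancel, so their uniformity in $\eps$ is not evident. Lemma~\ref{t:abs} supplies what we need instead.

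\begin{lemma}\label{t:tri}
If $s_1,s_2,s_3\in[0,1)$ and $s_1+s_2+s_3=1$, then for real or complex fields
\[
|(B(X,Y),V)|\le c\,|X|_{1+s_1}|Y|_{1+s_2}|V|_{s_3}.
\]
\end{lemma}

\begin{proof}
The velocity $u$ of $X$ satisfies $|u_j|\le c|j||X_j|/(1+|j_3|)$. Cauchy--Schwarz in $j_3$ gives $\sup_z|u(\cdot,z)|_{H^{s_1}_{xy}}\le c|X|_{1+s_1}$. On each horizontal plane, apply H\"older's inequality and the embedding $H^s\subset L^{2/(1-s)}$. Then integrate in $z$.
\end{proof}

The proof uses only the moduli of the Fourier coefficients. We shall mostly need
\begin{equation}\label{q:B}\begin{aligned}
&|B(X,Y)|\le c|X|_{3/2}|Y|_{3/2},\qquad |B'(W)Z|\le c|W|_{7/4}|Z|_{5/4},\\
&|(B'(W)Z,V)|\le c|W|_{7/4}|Z|_1|V|_{1/4}.
\end{aligned}\end{equation}

\section{Normal Modes}\label{s:nm}

\subsection{Fast and slow variables}
We recall some facts from \cite[\S3]{tw10}. The operator $L$ vanishes on the modes with $k_3=0$. For $k_3\ne0$ its eigenvalues are $0$ and $\pm\im|k|/|k_3|$. This gives an orthogonal decomposition
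\[
W=W^0+W^\eps,\qquad W^\eps=W^++W^-,
\]
where $LW^0=0$, and $\pm(-\im L)\ge1$ on the components $W^\pm$. If $W$ is real, $W^-$ is the complex conjugate of $W^+$. Moreover,
\begin{equation}\label{q:gap}
|W^\eps|\le|LW|,\qquad |\Lambda W|^2=|AW|^2+\eps^{-2}|LW|^2 .
\end{equation}
The slow variable is determined by the potential vorticity $q(W)=\zeta-\dy_z\rho$, where $\zeta=\nabla^\perp\cdot v$. Namely, $W^0=(\nabla^\perp\psi,-\dy_z\psi)$ with $\Delta\psi=q(W)$. Hence $q(W^\eps)=0$, $|W^0|_1=|q(W)|$ and $(X,W^0)=-(q(X),\psi)$ for all $X$.

\subsection{Fast--fast--slow resonances}
Let $\Nm(W)=\dy_zv\cdot\nabla^\perp\rho-\zeta\,\dy_z\rho$ be the quadratic part of Ertel's potential vorticity. Differentiation gives
\[
q(B(W,W))=u\cdot\nabla q(W)+(\zeta+\dy_z\rho)\nabla_2\cdot v+\dy_zv\cdot(\nabla^\perp u^3-\nabla_2\rho).
\]
Along the linear flow $\dot W=-LW$ we have
\[
\dot\rho=u^3,\qquad \dot\zeta=\dy_z\dot\rho=-\nabla_2\cdot v,\qquad \dy_z\dot v=-\dy_zv^\perp+\nabla_2\rho .
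\]
So the last two terms above are the derivative of $\Nm$ along this flow:
\begin{equation}\label{q:ertel}
q(B(W,W))=u\cdot\nabla q(W)-\FD\Nm(W)LW .
\end{equation}
This is the only resonance property we use. Its first consequence is the following bound, proved in the appendix. We put $\|f\|_{\rm g}=\operatorname{ess\,sup}_t(|f|+|\dy_tf|)$.

\begin{lemma}\label{t:abs}
For each $R>0$ there is a $K_0$ with the following property. Given $\theta>0$, there is an $\eps_0(R,\theta)>0$ such that, if $\eps\le\eps_0$ and $\|f\|_{\rm g}\le R$, then every solution satisfies
\begin{equation}\label{q:abs}
|W(t)|_{7/4}\le K_0,\qquad |\dy_tW^0(t)|_{-1}\le K_0,\qquad |W^\eps(t)|_{3/2}\le\theta
\end{equation}
for $t\ge T(|W_0|,R,\theta)$.
\end{lemma}

For steady $f$, let $\Att$ be the set of values of the solutions that are defined and bounded in $H$ for all $t\in\Real$. For small $\eps$, these solutions satisfy \eqref{q:abs} at all times. Lemma~\ref{t:abs} provides a compact absorbing set, on which the semiflow is continuous in $H$ by \eqref{q:B}. Thus $\Att$ is the global attractor: it is compact, and it attracts solutions in $H$ uniformly for bounded $|W_0|$.

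\section{Leading-Order Estimates}\label{s:o1}

\begin{theorem}\label{t:o1}
Let $W_0\in H\cap H^1$, $\|f\|_{\rm g}\le R$ and $\eps>0$. There exist $K=K(R)$ and $T=T(|W_0|,R,\eps)$ such that
\[
|W^\eps(t)|\le K\eps\qquad\text{for }t\ge T.
\]
\end{theorem}

The power of $\eps$ is sharp. For $f=(\cos(2\pi z/L_3),0,0)$, the field $\Lambda^{-1}f$ is a purely fast steady solution whose norm is of exact order $\eps$.

We shall bound $\dy_tW$ and then read the result off the equation. The tool is the next lemma, which says that a fixed number of \emph{slow} modes controls the linearised equation.

\begin{lemma}\label{t:lin}
There exist $\theta,\nu>0$, depending only on $\mu$ and the box, with the following property. Let $W(t)$ be a real field satisfying \eqref{q:abs}. There are $N$ and $K$, depending on $K_0$, such that for $\eps\le1/K$ every real solution of
\begin{equation}\label{q:lin}
\dy_tZ+\Lambda Z+B'(W)Z=g
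\end{equation}
satisfies, for $t\ge t_0$,
\begin{equation}\label{q:lin1}
|Z(t)|^2\le4\ex^{-\nu(t-t_0)}|Z(t_0)|^2+K\int_{t_0}^t\ex^{-\nu(t-\tau)}\bigl(|g|^2+|\Pi_NZ^0|^2\bigr)\dd\tau .
\end{equation}
If these hypotheses hold on $\Real$ and $|Z|$ is bounded, then
\begin{equation}\label{q:lin2}
\sup_t|Z|_{7/4}\le K\sup_t\bigl(|g|+|\Pi_NZ^0|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\tfrac12\ddt|Z|^2+\mu|Z|_1^2=-(B(Z,W),Z)+(g,Z).
\]
Put $\Pi=\Pi_N$ and $\bar W=\Pi_{N/2}W^0$, so that $|W-\bar W|_{3/2}\le\theta+cK_0N^{-1/4}$. In the difference $(B(Z,\bar W),Z)-(B(\Pi Z,\bar W),\Pi Z)$, only modes $|k|>N/2$ of the last argument contribute. Lemma~\ref{t:tri} therefore gives
\[
|(B(Z,W),Z)-(B(\Pi Z,\bar W),\Pi Z)|\le c(\theta+K_0N^{-1/4})|Z|_1^2 .
\]
Fix $\theta$ and $N$ so that the right side is at most $\frac\mu4|Z|_1^2$.

Let $Y=\Pi Z^\eps$, and let $\bar\psi$ be the streamfunction of $\bar W$. Up to an error $K|\Pi Z^0||Z|$, the term $-(B(\Pi Z,\bar W),\Pi Z)$ equals
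\[
(B(Y,Y),\bar W)=(\bar\psi,\FD\Nm(Y)LY),
\]
where we used \eqref{q:ertel} and $q(Y)=0$. This term is cancelled by using the modified energy
\[
E=\tfrac12|Z|^2+\eps(\bar\psi,\Nm(Y)).
\]
Indeed, $|\dy_tY+\eps^{-1}LY|\le K|Z|_1+|g|$, the derivative $\dy_t\bar\psi$ is bounded, and $Y$ and $\bar\psi$ lie in fixed finite-dimensional spaces. Hence
\[
\ddt E\le-\bigl(\tfrac34\mu-K\eps\bigr)|Z|_1^2+K\bigl(|g|+|\Pi Z^0|\bigr)|Z| .
\]
For small $\eps$ we have $\frac14|Z|^2\le E\le|Z|^2$, and \eqref{q:lin1} follows.

Duhamel's formula, \eqref{q:B} and the singular Gronwall lemma \cite[\S7.1]{henry} give $|Z(t)|_{7/4}\le K\sup_{[t-1,t]}(|Z|+|g|)$. Letting $t_0\to-\infty$ in \eqref{q:lin1} now proves \eqref{q:lin2}.
\end{proof}

From now on, $\theta$ in \eqref{q:abs} is the one just fixed.

\subsection{Proof of Theorem~\ref{t:o1}}
The energy inequality gives $|W|\le K$ for large $t$, so we may assume that $\eps$ is small. Once \eqref{q:abs} holds, the local theory bounds $Z=\dy_tW$ in $H$, one unit of time later, by a constant depending on $R$ and $\eps$. This $Z$ solves \eqref{q:lin} with $g=\dy_tf$, and $|\Pi_NZ^0|\le NK_0$. By \eqref{q:lin1}, $|\dy_tW|\le K$ for $t\ge T$. Then \eqref{q:dW} gives $|\Lambda W|\le K$, and \eqref{q:gap} gives $|W^\eps|\le K\eps$. \qed

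\section{Higher-Order Estimates}\label{s:ho}

From now on $f$ is independent of time. We first state a local result, the counterpart of \cite[Lemma~2]{tw10}. Put $\|W\|_\sigma=\sum_k|k|\ex^{\sigma|k|}|W_k|$.

\begin{lemma}\label{t:man}
Let $\sigma>0$, $R\ge1$ and $\|f\|_\sigma\le R$. There exist $a,\beta,K>0$, depending on $\sigma$ and $R$, with the following property. Let $\eps\le1$, $\kappa=1/(4\beta\eps)$ and $\Pi=\Pi_\kappa$. On the ball of slow fields $y=\Pi y$ with $\|y\|_\sigma<R$, there is a real-analytic map $U^*$ into the fast fields, with $U^*=\Pi U^*$ and Lipschitz constant at most $1$ in $H$, such that
\[
|\FD U^*(y)F^0-F^\eps|\le K\exp(-a/\eps).
\]
Here $F=\Pi(f-\Lambda W-B(W,W))$ is evaluated at $W=y+U^*(y)$.
\end{lemma}

The left side measures the normal velocity of the truncated system on the graph of $U^*$. Our main result is global in time and needs no smoothness of $f$.

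\begin{theorem}\label{t:ho}
Let $f\in H$ be steady, with $|f|\le R$. There exist $\eps_*,a,K>0$, depending only on $R$, $\mu$ and the box, such that the following holds for $\eps\le\eps_*$.

{\rm(a)} Let $\kappa=\eps^{-3/4}$. There is a map $U^*$ from the slow fields in $\Pi_\kappa H$ to the fast fields in $H$, with Lipschitz constant at most $K\eps^{1/12}$, such that
\begin{equation}\label{q:main}
|W^\eps-U^*(\Pi_\kappa W^0)|\le K\exp(-a/\eps)
\end{equation}
for every $W\in\Att$. The same bound holds along every solution for $t\ge T(|W_0|,f,\eps)$.

{\rm(b)} If $|f|_{G^\sigma}\le R$ for some $\sigma>0$, then \eqref{q:main} also holds, on $\Att$ and for $t\ge T$, with $\kappa$ and $U^*$ given by Lemma~\ref{t:man} for suitable parameters. These parameters and the constants depend on $\sigma$ and $R$, but not on $\eps$.
\end{theorem}

\noindent{\bf Remarks.}

\rmk The map in (a) comes from an extension theorem, and we make no claim about its normal velocity. The map in (b) is computed by a convergent iteration. Both use more modes than the map in \cite{tw10}, for which $\kappa=\eps^{-1/4}$.

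\rmk We have not optimised the exponents $3/4$ and $1/12$. The threshold $\eps_*$ is not explicit, because Lemma~\ref{t:abs} is proved by compactness.

\subsection{Proof of Lemma~\ref{t:man}}
The constant $\beta$ is fixed below. Take any $0<r_1\le\sigma/(4\beta)$ independent of $\eps$. We solve the truncated equation in imaginary time $t=\im s$, $|s|\le r_1$:
\begin{equation}\label{q:bvp}\begin{aligned}
&{-\im}\dy_sX+\Lambda X+\Pi B(X,X)=\Pi f,\\
&X^0(0)=y,\qquad X^+(r_1)=0,\qquad X^-(-r_1)=0 .
\end{aligned}\end{equation}
We then set $U^*(y)=X^\eps(0)$. We use two norms,
\begin{align*}
&[X]=\sum_k|k|\sup_s\ex^{(\sigma-\beta|s|)|k|}|X_k(s)|,\\
&[Y]_*^2=\sum_k\sup_s\ex^{-2(\beta|k|+1/(4\eps))|s|}|Y_k(s)|^2 .
\end{align*}

Let $\Gr$ be the inverse of $-\im\dy_s+\Lambda$ under the homogeneous form of the conditions in \eqref{q:bvp}. On a slow mode it integrates outward from $s=0$, with a kernel of modulus one. On a fast mode it integrates from an endpoint, with a kernel of modulus at most $\ex^{-|s-s'|/\eps}$. Since $\beta|k|\le1/(4\eps)$, the operator $\Gr$ gains a factor $c/(\beta|k|)$ on mode $k$ with either weight. Also,
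\[
|B(X,Y)_l|\le c\sum_{j+k=l}|j||k||X_j||Y_k| .
\]
It follows that
\begin{equation}\label{q:GB}
[\Gr\Pi B(X,Y)]\le c\beta^{-1}[X][Y],\qquad [\Gr\Pi B'(X)Y]_*\le c_\sigma\beta^{-1}[X][Y]_* .
\end{equation}
For the second bound we used $|k|/|l|\le c|j|$, $|k|-|l|\le|j|$, the inequality $2\beta r_1\le\sigma/2$, and Young's inequality.

Take $\beta$ to be a large multiple of $R$, depending on $\sigma$. Then
\[
X\mapsto\ex^{-\im sA}y+\Gr\Pi(f-B(X,X))
\]
is a contraction of the ball $[X]\le2R$, also for complex $y$. Its fixed point solves \eqref{q:bvp} and is holomorphic in $y$. For real $y$, uniqueness shows that $X(-s)$ is the conjugate of $X(s)$, so $U^*(y)$ is real.

Now let $[\tilde X]\le2R$, and let $Y=\Pi Y$ solve
\[
-\im\dy_sY+\Lambda Y+\Pi B'(\tilde X)Y=g .
\]
By our choice of $\beta$, the operator $\Gr\Pi B'(\tilde X)$ has norm at most $1/2$ for $[\,\cdot\,]_*$. Writing $Y$ as a solution of $-\im\dy_sY+\Lambda Y=0$ plus $\Gr(g-\Pi B'(\tilde X)Y)$, we obtain
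\begin{equation}\label{q:stab}
|Y^\eps(0)|\le|Y^0(0)|+c\,\ex^{-r_1/(4\eps)}\bigl(|Y^+(r_1)|+|Y^-(-r_1)|\bigr)+c[g]_* .
\end{equation}
Applied to the difference of two solutions of \eqref{q:bvp}, this is the Lipschitz bound.

Finally, apply \eqref{q:stab} with $\tilde X=X$ and $g=0$ to $Y=\FD X(y)F^0+\im\dy_sX$. Since $-\im\dy_sX(0)=F$, we have $Y^0(0)=0$ and $Y^\eps(0)=\FD U^*(y)F^0-F^\eps$. By \eqref{q:bvp}, $Y^\pm(\pm r_1)$ equals $\Pi(B(X,X)-f)^\pm$ at $s=\pm r_1$, which is bounded by $K$. The lemma follows with $a=r_1/4$. \qed

\subsection{Proof of Theorem~\ref{t:ho}}
It suffices to prove \eqref{q:main} on $\Att$. The statement for large times then follows, after doubling $K$, from uniform attraction and the Lipschitz property.

\medskip\noindent\emph{Step 1: analyticity in time.}
Let $W(t)$ be a solution on $\Att$, and put
\[
a_n=\sup_t|\dy_t^nW|_{7/4}/n!\,.
\]
These numbers are finite by analyticity for fixed $\eps$. For $n\ge1$, the field $Z=\dy_t^nW$ solves \eqref{q:lin} with
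\[
g=-\sum_{j=1}^{n-1}\binom njB(\dy_t^jW,\dy_t^{n-j}W).
\]
The slow equation contains no $\eps$, and it gives
\[
\Pi_NZ^0=\dy_t^{n-1}\Pi_N(f-AW-B(W,W))^0 .
\]
So \eqref{q:lin2} yields $a_1\le K$ and, for $n\ge2$,
\[
a_n\le K\sum_{j=1}^{n-1}a_ja_{n-j}+K\sum_{j=0}^{n-1}a_ja_{n-1-j}+Ka_{n-1}.
\]
For $0<x\le1$, the sums $S_n=\sum_{j=1}^na_jx^j$ thus satisfy $S_n\le K(x+xS_{n-1}+S_{n-1}^2)$. For small $x$, induction gives $S_n\le3Kx$. Hence there is an $r>0$, \emph{independent of $\eps$}, such that $W$ is holomorphic near the strip $|\operatorname{Im}t|\le r$, with $|W|_{7/4}\le K$ there. By \eqref{q:dW}, it is also holomorphic with values in $H^2$.

\medskip\noindent\emph{Step 2: Dirichlet quotients.}
Let $Z=W_1-W_2$ be the difference of two solutions on $\Att$. In the strip it solves \eqref{q:lin} with $g=0$ and $W=(W_1+W_2)/2$, and $|Z|\le M$ for some $M=M(R)$. We claim that, wherever $Z\ne0$,
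\begin{equation}\label{q:dir}
Q:=|Z|_1^2/|Z|^2\le K\bigl(1+\log(M/|Z|)\bigr)^{4/3}.
\end{equation}

We work on a horizontal line of the strip. If $Z(t_0)\ne0$, then $Z\ne0$ to the left of $t_0$, by forward uniqueness. Put $\hat Z=Z/|Z|$ and $d=|(\Delta+Q)\hat Z|$. Then $|\hat Z|_{5/4}\le Q^{3/8}(Q+d)^{1/4}$ and $Q\ge c$. The operator $L$ contributes neither to $\dot Q$ nor to the derivative of $|Z|$. So \eqref{q:B} and Young's inequality give
\begin{align*}
&\tfrac12\dot Q\le-\mu d^2+Kd\,|\hat Z|_{5/4}\le KQ^{5/4},\\
&\ddt\log|Z|\le-\mu Q+KQ^{5/8}\le-\tfrac\mu2Q+K .
\end{align*}
Let $Q_0=Q(t_0)$. The first inequality shows that $Q\ge Q_0/K$ on the segment $[t_0-Q_0^{-1/4},t_0]$. Integrating the second over this segment gives
\[
\log(M/|Z(t_0)|)\ge Q_0^{3/4}/K-K,
\]
which is \eqref{q:dir}.

\medskip\noindent\emph{Step 3: a cone in imaginary time.}
For $t=\im s$ we have
\[
\dy_sZ=\eps^{-1}(-\im L)Z-\im AZ-\im B'(W)Z .
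\]
Consider $\Psi(s)=|Z^+|^2-\vartheta^2|Z-Z^+|^2$, where $0<\vartheta\le1/2$. The operator $\im A$ is skew-adjoint, and the contribution of $Z^-$ through $L$ is nonnegative. By \eqref{q:B},
\[
\tfrac12\Psi'\ge\eps^{-1}|Z^+|^2-K|Z|_1|Z|_{1/4}\ge\eps^{-1}|Z^+|^2-KQ^{5/8}|Z|^2 .
\]
As long as $\Psi\ge M^2\ex^{-r/\eps}$, we have $|Z|^2\le2\vartheta^{-2}|Z^+|^2$, and $Q\le K\eps^{-4/3}$ by \eqref{q:dir}. The last term above is then at most $K\vartheta^{-2}\eps^{-5/6}|Z^+|^2$. Take $\vartheta$ to be a large multiple of $\eps^{1/12}$. Then $\Psi'\ge\Psi/\eps$ under the same condition.

If $\Psi(0)>M^2\ex^{-r/\eps}$, it follows that $\Psi(r)>M^2$, which is impossible. Since $|Z^+|=|Z^-|$ at $t=0$, we conclude that
\[
|Z^\eps|\le2\vartheta|Z^0|+2M\ex^{-r/(2\eps)}\qquad\text{at }t=0 .
\]
For $\kappa=\eps^{-3/4}$, \eqref{q:dir} also gives $|Z-\Pi_\kappa Z|\le K\eps^{1/12}|Z|+M\ex^{-r/(2\eps)}$. Thus, for small $\eps$, the difference $Z$ of any two points of $\Att$ satisfies
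\begin{equation}\label{q:cone}
|Z-\Pi_\kappa Z^0|\le K\eps^{1/12}|\Pi_\kappa Z^0|+K\ex^{-r/(2\eps)} .
\end{equation}

\medskip\noindent\emph{Step 4: proof of {\rm(a)}.}
Let $\delta=\ex^{-r/(4\eps)}$. Choose a maximal subset of $\Att$ whose projections $\Pi_\kappa W^0$ are at mutual distances at least $\delta$. By \eqref{q:cone}, the map $\Pi_\kappa W^0\mapsto W^\eps$ on this subset has Lipschitz constant $K\eps^{1/12}$. Kirszbraun's theorem extends it to a map $U^*$ with the same constant. The projection of any point of $\Att$ is within $\delta$ of that of a chosen point. A second use of \eqref{q:cone} gives \eqref{q:main} with $a=r/4$.

\medskip\noindent\emph{Step 5: proof of {\rm(b)}.}
We first obtain Gevrey regularity in the manner of \cite{ft}. The bounds \eqref{q:B} persist with exponential weights, and $\sqrt t\,|k|-\mu t|k|^2/2\le c$. So for initial data in $\Att$, Duhamel's formula is a contraction in the norm
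\[
\sup_{0\le t\le\tau}\bigl|\ex^{\sqrt{-t\Delta}}W(t)\bigr|_{7/4},
\]
for some $\tau\le\sigma^2$ independent of $\eps$. By invariance, $|W_k|\le K\ex^{-\sigma_1|k|}$ on $\Att$, with $\sigma_1=\sqrt\tau$. Step~1 and the three-lines theorem give
\[
|W_k(\im s)|\le K\ex^{-\sigma_1|k|/2}\qquad\text{for }|s|\le r/2 .
\]

Apply the construction of Lemma~\ref{t:man} with $\sigma_1/4$ in place of $\sigma$, with $r_1\le r/2$, and with a radius $R_1$ so large that $[\Pi W(\im\,\cdot)]\le R_1/2$. Let $X$ solve \eqref{q:bvp} with $y=\Pi W^0(0)$. Then \eqref{q:stab} applies to $Y(s)=\Pi W(\im s)-X(s)$, with
\[
\tilde X=\tfrac12(\Pi W+X),\qquad g=\Pi\bigl(B(\Pi W,\Pi W)-B(W,W)\bigr).
\]
Here $Y^0(0)=0$ and $Y$ is bounded by $K$. Both $[g]_*$ and $|W-\Pi W|$ are at most $K\ex^{-\sigma_1\kappa/4}$. Since $\kappa=1/(4\beta\eps)$, this proves \eqref{q:main}. \qed

\section{Lower Bounds}\label{s:low}

We now show that the rate in Theorem~\ref{t:ho} cannot be improved.

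\begin{theorem}\label{t:low}
Let $\mu,L_1,L_2>0$. For almost every $L_3>0$ there exist a steady trigonometric polynomial $f=f^0$, a constant $C$ and a sequence $\eps\to0$ along which $\Att$ contains two points whose difference $Z$ satisfies
\begin{equation}\label{q:low}
|Z|\ge\exp(-C/\eps),\qquad |Z^0|\le C\eps\,|\log\eps|\,|Z| .
\end{equation}
Consequently, for small $\eps$ in this sequence, every map $U$ with Lipschitz constant at most $\eps^{-1/2}$ in $H$ satisfies
\[
\sup_{W\in\Att}|W^\eps-U(W^0)|\ge\tfrac14\exp(-C/\eps).
\]
\end{theorem}

The second assertion follows from the first, because the errors at the two points add up to at least $|Z^\eps|-\eps^{-1/2}|Z^0|$.

\medskip\noindent{\bf Remarks.}

\rmk Both maps of Theorem~\ref{t:ho} belong to the class considered here. In particular, no manifold in this class contains the attractor. Since $\Att$ is invariant, the lower bound also applies to any estimate that holds after a time depending only on the size of the data, $f$ and $\eps$.

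\rmk We determine the order $1/\eps$ of the exponent, but not the best constant in it. We also do not exclude graphs with Lipschitz constant of order $1/\eps$ or larger.

\medskip
If \eqref{q:low} holds for the periods $(L_1/n_1,L_2/n_2,L_3)$ with integers $n_1,n_2$, then it holds for $(L_1,L_2,L_3)$ by periodic extension. We may therefore assume that $L_2/L_1$ is less than $1$ and as close to $1$ as we wish.

In this section $\omega=1/\eps$, and $\av\cdot$ is the horizontal mean. Derivatives of fields independent of $z$ are horizontal. Horizontal means of vectors are identified with complex numbers, so that $V^\perp=\im V$.

\subsection{The base flow}
Let $b=\nabla^\perp\varphi$, with vorticity $\xi=\Delta\varphi$, solve the two-dimensional Navier--Stokes equations
\begin{equation}\label{q:ns}
Db+\nabla\pi=f_b,\qquad D:=\dy_t+b\cdot\nabla-\mu\Delta,
\end{equation}
where $f_b$ is steady and divergence-free. Then $W_b=(b,0)$ is a slow solution of \eqref{q:dW} with $f=(f_b,0)$, for all $\eps$ and $L_3$. Define
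\begin{align*}
&h_0=\av{b\,D\dy_t\varphi},\qquad h_1=\av{b\,D\dy_t\pi},\qquad h=h_1+\im h_0',\\
&\hat h(\omega)=\int_\Real\ex^{\im\omega t}h(t)\dd t .
\end{align*}

\begin{lemma}\label{t:base}
There exist a trigonometric polynomial $f_b$ and a solution $b$ of \eqref{q:ns}, converging to steady states $b_\pm$ as $t\to\pm\infty$, with the following properties.

{\rm(a)} The linearisation at $b_+$ has its spectrum in the open left half-plane. The same holds at $b_-$, except for one simple eigenvalue $\lambda>0$.

{\rm(b)} With $C_0=4\pi/\lambda$, we have $|\hat h(\omega)|\ge\ex^{-C_0\omega}$ along a sequence $\omega\to+\infty$.
\end{lemma}

\begin{proof}
We use the following known facts about the Kolmogorov flow, the shear flow $(U(y),0)$ driven by $(F\sin(2\pi y/L_2),0)$, when $1/2<L_2/L_1<1$.
\begin{itemize}
\item At a critical value $F_c$, a real eigenvalue crosses zero transversally. It is simple for each of the two streamwise wavenumbers $\pm k_1$, where $k_1=2\pi/L_1$. The rest of the spectrum lies in the open left half-plane \cite{ms,yudovich}.
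\item The resulting bifurcation is supercritical when $L_2/L_1$ is close to $1$ \cite{mm}.
\end{itemize}
By exchange of stability \cite{cr}, for $F$ slightly above $F_c$ there is a circle of steady states, the $x$-translates of
\[
b_*=(U,0)+s\phi+O(s^2).
\]
Here $s>0$ is small and $\phi$ is a real neutral mode at $F_c$. The spectrum at $b_*$ consists of a simple zero eigenvalue, with eigenvector $\dy_xb_*$, and a part in the open left half-plane.

Let $\pi_*$ be the pressure of $b_*$, and put
\[
J=\av{b_*^1(b_*\cdot\nabla-\mu\Delta)\dy_x\pi_*}.
\]
We claim that $J>0$. Integrating by parts and using the equation for $b_*^1$, whose forcing is independent of $x$, we get
\[
J=\av{(\dy_x\pi_*)^2}-2\mu\av{b_*^1\Delta\dy_x\pi_*}.
\]
The pressure equation gives $\Delta\dy_x\pi_*=2sk_1^2U'\phi^2+O(s^2)$, and this function has zero mean in $x$. (Superscripts denote components.) The energy identity for the neutral mode is $\av{U'\phi^1\phi^2}=-\mu\av{|\nabla\phi|^2}$. Hence
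\[
J\ge4\mu^2k_1^2s^2\av{|\nabla\phi|^2}-O(s^3)>0
\]
for small $s$. Fix such an $s$.

Next we break the translation symmetry. Let $\phi^*$ be the adjoint null vector at $b_*$, with $(\phi^*,\dy_xb_*)=1$. It has a nonzero Fourier coefficient with streamwise wavenumber $jk_1\ne0$. Add $\delta g$ to the forcing, where $g$ is a corresponding real divergence-free Fourier mode. The normally attracting circle persists for small $\delta>0$ \cite[Ch.~9]{henry}. With a suitable normalisation of $g$ and of the position $X$ along the circle, the flow on it is
\[
\dot X=\delta\sin(jk_1X)+o(\delta)\qquad\text{in }C^1 .
\]
An orbit joining two adjacent equilibria satisfies (a). As $\delta\to0$, we have $\lambda\to0$, the state $b_-$ tends to a translate of $b_*$, and its unstable eigenvector tends to the same translate of $\dy_xb_*$.

The unstable manifold of $b_-$ is an analytic curve, and the flow on it is analytically linearisable. So for large negative $t$, the solution $b(t)$ is a convergent power series in $\ex^{\lambda t}$ with nonzero linear term. The same kind of expansion holds for $h$. Its linear coefficient is a nonzero multiple of
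\[
\av{b_-(\lambda+b_-\cdot\nabla-\mu\Delta)(\tilde\pi+\im\lambda\tilde\varphi)},
\]
where $\tilde\pi$ and $\tilde\varphi$ are the pressure and streamfunction of the unstable eigenvector. The real part of this expression tends to $J$ as $\delta\to0$. Thus $h\not\equiv0$ for small $\delta$, which we now fix.

The function $h$ and its derivatives decay exponentially as $t\to\pm\infty$. Suppose that $|\hat h(\omega)|<\ex^{-C_0\omega}$ for all large positive $\omega$. By Fourier inversion, $h$ extends to a bounded continuous function on $0\le\operatorname{Im}t\le3\pi/\lambda$, holomorphic in the interior. For large negative $\operatorname{Re}t$ this extension is given by the power series in $\ex^{\lambda t}$, so it has period $2\pi\im/\lambda$. It therefore continues to a bounded entire function. By Liouville's theorem it is constant, and hence zero. This contradiction proves (b).
\end{proof}

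The last argument is a form of Carlson's uniqueness principle. We now fix $\eta>0$ such that $3\eta$ is smaller than both $\lambda$ and the decay rate at $b_+$.

\subsection{Expansion in the vertical wavenumber}
Let $m=2\pi/L_3$ and $\gamma=m^2$. A field
\begin{equation}\label{q:X}
X=\ex^{-\mu\gamma t}\bigl(v(x,y,t)\cos mz,\ mp(x,y,t)\sin mz\bigr)
\end{equation}
solves \eqref{q:dW} linearised about $W_b$ precisely when
\[
Dv+v\cdot\nabla b+\omega(v^\perp+\nabla p)=0,\qquad \gamma Dp+\omega\nabla\cdot v=0 .
\]
Expanding in powers of $\gamma$, with $p_{-1}=0$, leads to
\begin{equation}\label{q:rec}
Dv_j+v_j\cdot\nabla b+\omega(v_j^\perp+\nabla p_j)=0,\qquad \omega\nabla\cdot v_j=-Dp_{j-1}.
\end{equation}
We control about $\omega$ terms of this expansion. Below, $\dy^\alpha$ denotes derivatives in $(t,x,y)$.

\begin{lemma}\label{t:exp}
There is a $C_*$, depending only on the base flow and $\eta$, with the following property. For $\omega\ge1$ and $n=\lceil\omega\rceil$, equations \eqref{q:rec} have real solutions for $0\le j\le n$, with $\av{p_j}=0$, such that
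\begin{align}
&|\dy^\alpha(v_j,p_j)(t)|\le C_*^{j+1}\omega^{|\alpha|}\ex^{\eta t}&&(|\alpha|\le2,\ t\in\Real),\label{q:e1}\\
&|\av{v_1}(t)|\ge\omega^{-2}|\hat h(\omega)|-C_*\ex^{-\eta t}&&(t\ge0).\label{q:e2}
\end{align}
\end{lemma}

\begin{proof}
Let
\[
\Tm q=Dq+\nabla\cdot(\xi\nabla^\perp\Delta^{-1}q)
\]
be the linearisation of \eqref{q:ns} in vorticity form, acting on mean-zero functions. Put $\|q\|=\sup_t\ex^{-\eta t}|q(t)|$. By Lemma~\ref{t:base}(a) and the roughness of exponential dichotomies \cite[\S7.6]{henry}, $\Tm$ has a dichotomy with this weight on each half-line. The unstable dimension is one on $\Real_-$ and zero on $\Real_+$. Hence, if $\|F\|<\infty$, the equation $\Tm q=\nabla\cdot F$ has a solution with $\|q\|<\infty$, unique up to multiples of $\dy_t\xi$. Fix a trigonometric polynomial $e$ with $(\dy_t\xi(0),e)\ne0$. Then
\begin{equation}\label{q:T0}
\|q\|\le C\bigl(\|F\|+|(q(0),e)|\bigr).
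\end{equation}

We extend this estimate to derivatives. Let $r_0=2n+4$ and $M=Nr_0$, with $N$ a large constant. For $r\le r_0$ put
\[
\|q\|_{(r)}=\max_{|\alpha|\le r}M^{-|\alpha|}\|\dy^\alpha q\| .
\]
By \cite{ft}, $b$ is analytic in space and time, with $|\dy^\alpha b|_{W^{1,\infty}}\le C^{|\alpha|+1}|\alpha|!$ uniformly in $t$. Leibniz's rule gives, for $|\alpha|\le r$,
\[
M^{-|\alpha|}\|\dy^\alpha(bq)-b\,\dy^\alpha q\|\le C\sum_{k\ge1}(Cr/M)^k\|q\|_{(r)}\le CN^{-1}\|q\|_{(r)} .
\]
The same holds with $\nabla b$ or $\xi$ in place of $b$. In particular, multiplication by these functions is bounded for $\|\cdot\|_{(r)}$.

For $1\le|\alpha|\le r$ we also have
\[
|(\dy^\alpha q(0),e)|\le CM^{|\alpha|-1}\bigl(\|q\|_{(r)}+\|F\|_{(r)}\bigr).
\]
To see this, move one space derivative onto $e$. If there is none, replace one $\dy_t$ using the equation and move the resulting space derivatives onto $e$. Now apply \eqref{q:T0} to each $\dy^\alpha q$; the norms are finite, by induction with difference quotients. For $N$ large and independent of $\omega$, the error terms are absorbed, and
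\begin{equation}\label{q:Tr}
\|q\|_{(r)}\le C\bigl(\|F\|_{(r)}+|(q(0),e)|\bigr).
\end{equation}
Since $M\le C\omega$, we also have $\|\omega^{-1}\dy q\|_{(r-1)}\le C\|q\|_{(r)}$ for every first derivative $\dy$.

Write $v_j=V_j(t)+\nabla^\perp\psi_j+\nabla\chi_j$ and $q_j=\Delta\psi_j-p_{j-1}$. Take the mean, the curl and the divergence of the first equation in \eqref{q:rec}. The system becomes
\begin{align*}
&\nabla\chi_j=-\omega^{-1}\nabla\Delta^{-1}Dp_{j-1},\\
&V_j'+\im\omega V_j=-\av{\nabla\chi_j\cdot\nabla b},\\
&\Tm q_j=-\nabla\cdot\bigl[\xi(V_j+\nabla^\perp\Delta^{-1}p_{j-1}+\nabla\chi_j)\bigr],\\
&p_j=\psi_j-\omega^{-1}\Delta^{-1}\nabla\cdot(Dv_j+v_j\cdot\nabla b).
\end{align*}
We start with $v_0=\dy_tb$ and $p_0=\dy_t\varphi+\omega^{-1}\dy_t\pi$. For $j\ge1$ we solve the four equations in order, integrating $V_j$ from $-\infty$ and imposing $(q_j(0),e)=0$.

The second and third equations lose no derivative, the third by \eqref{q:Tr}. The first and fourth each lose one derivative, accompanied by a factor $\omega^{-1}$. Thus $\|v_0\|_{(r_0)}\le C$ and
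\[
\|v_j\|_{(r-1)}\le C\|p_{j-1}\|_{(r)}\quad(j\ge1),\qquad \|p_j\|_{(r-1)}\le C\|v_j\|_{(r)}\quad(j\ge0).
\]
Induction gives \eqref{q:e1}.

Finally,
\[
V_1'+\im\omega V_1=\av{b\Delta\chi_1}=-\omega^{-1}(h_0+\omega^{-1}h_1).
\]
The Fourier transform of the right side at $\omega$ is $-\omega^{-2}\hat h(\omega)$. Since $h_0$ and $h_1$ are $O(\ex^{-\eta t})$ for $t\ge0$, we obtain \eqref{q:e2}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:low}}
Let $\omega$ run through the sequence of Lemma~\ref{t:base}(b). Put
\[
(v,p)=\sum_{j=0}^n\gamma^j(v_j,p_j),
\]
and define $X$ by \eqref{q:X}. Then
\begin{equation}\label{q:res}\begin{aligned}
&\dy_tX+\Lambda X+B'(W_b)X=\Em,\\
&\Em=\ex^{-\mu\gamma t}\bigl(0,\ m^{-1}\gamma^{n+1}Dp_n\sin mz\bigr).
\end{aligned}\end{equation}

Fix $\vartheta\in(0,1)$, and set
\begin{align*}
&C_1=C_0+1+\log(4/\vartheta),\qquad C_2=(C_1+2)/\eta,\qquad T=C_2\omega,\\
&\Gamma=1+\eta+\sup|\nabla b| .
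\end{align*}
None of these depends on $\gamma$. Choose $\gamma_0>0$ so that
\begin{equation}\label{q:g0}
\mu\gamma_0\le\min(\eta/2,1/C_2),\qquad C_*\gamma_0\le\ex^{-(\Gamma+3\eta)C_2-1}.
\end{equation}
One further restriction on $\gamma_0$, depending only on the base flow and $\eta$, is made in Step~2.

\medskip\noindent\emph{Step 1: the wave is excited.}
Fix $\gamma_1\le\gamma_0$. The mean $\av v(T)$ is a polynomial in $\gamma$ of degree at most $n$. By \eqref{q:e2}, for large $\omega$ either its real part or its imaginary part is a polynomial $P$ with $|P'(0)|\ge\frac14\omega^{-2}\ex^{-C_0\omega}$. The inequalities of Markov and Remez \cite{be} state that
\[
\frac{\gamma_1|P'(0)|}{2n^2}\le\max_{[0,\gamma_1]}|P|\le(4/\vartheta)^n\sup_E|P|
\]
for every measurable $E\subset[0,\gamma_1]$ with $|E|\ge\vartheta\gamma_1$. So for large $\omega$,
\begin{equation}\label{q:wave}
|\av v(T)|\ge\ex^{-C_1\omega}
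\end{equation}
except on a set of $\gamma\in(0,\gamma_1)$ of measure at most $\vartheta\gamma_1$. By Fatou's lemma, every $\gamma\in(0,\gamma_1)$ outside a set of measure at most $\vartheta\gamma_1$ satisfies \eqref{q:wave} for infinitely many $\omega$.

Fix such a $\gamma$, and pass to the corresponding subsequence. From now on $C$ may depend on $\gamma$. By \eqref{q:e1},
\begin{equation}\label{q:XE}
|X(0)|\le C,\qquad |X(t)|_2+(C_*\gamma)^{-n}|\Em(t)|\le C\omega^2\ex^{(\eta-\mu\gamma)t}.
\end{equation}

\medskip\noindent\emph{Step 2: the wave outlives the slow part.}
The slow field $X^0$ has vertical wavenumber $m$ and zero horizontal mean. It satisfies
\[
\dy_tX^0+AX^0+(B'(W_b)X^0)^0=\Em^0-\mathcal C X^\eps,\qquad \mathcal CX^\eps:=(B'(W_b)X^\eps)^0 .
\]
The potential vorticity of $\mathcal CX^\eps$ is $\nabla_2\cdot(\xi v^\eps)$, where $v^\eps$ is the horizontal velocity of $X^\eps$. So $\mathcal C$ and $\dy_t\mathcal C$ are bounded on every $H^s$.

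In terms of potential vorticity, the operator on the left is $\Tm+\mu\gamma$ with $\Delta^{-1}$ replaced by $(\Delta-\gamma)^{-1}$. This is an $O(\gamma)$ perturbation of $\Tm$. If $\gamma_0$ is small, its propagator $\Um$ therefore satisfies, for $t>\tau\ge0$,
\begin{align*}
&|\Um(t,\tau)g|\le C\ex^{-2\eta(t-\tau)}|g|,\\
&|\Um(t,\tau)g|+|\dy_\tau\Um(t,\tau)(-\Delta)^{-1}g|\le C\bigl(1+(t-\tau)^{-1}\bigr)\ex^{-2\eta(t-\tau)}|g|_{-2}.
\end{align*}

Let $S=\max_{[0,T]}\ex^{\eta t}|X(t)|$, attained at $t_*$. By \eqref{q:wave} and \eqref{q:g0},
\[
S\ge\ex^{\eta T}|X(T)|\ge\ex^{\omega}/C .
\]
We estimate $\ex^{\eta t}|X^0(t)|$ for $0\le t\le T$ by Duhamel's formula. The terms containing $X^0(0)$ or $\Em$ contribute at most $C$, by \eqref{q:XE} and \eqref{q:g0}. In the integral $\int_0^t\Um(t,\tau)\mathcal CX^\eps\dd\tau$, the range $t-\tau\le\eps$ contributes at most $C\eps S$. On the remaining range we substitute
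\[
X^\eps=-\eps L^{-1}\bigl(\dy_\tau X+AX+B'(W_b)X-\Em\bigr)^\eps
\]
and integrate the time derivative by parts. Here $L^{-1}$ is bounded on fast fields in every $H^s$, and $A+B'(W_b)$ maps $H$ into $H^{-2}$. The bounds on $\Um$ then give
\[
\ex^{\eta t}|X^0(t)|\le C+C\eps|\log\eps|\,S .
\]
At $t=t_*$ and for large $\omega$, we conclude that
\begin{equation}\label{q:star}
|X^0(t_*)|\le C\eps|\log\eps|\,|X(t_*)|,\qquad |X(t_*)|\ge\ex^{-\eta T}.
\end{equation}

\medskip\noindent\emph{Step 3: inverting the full linearisation.}
Let $W_-=(b_-,0)$. The operator $A+(B'(W_-)\,\cdot\,)^0$ on $\ker L$ has discrete spectrum. Choose $\eta_1\in(0,\eta/2)$ so that none of its eigenvalues has real part $-\eta_1$. We claim that, for small $\eps$ and $\operatorname{Re}\varsigma=\eta_1$,
\begin{equation}\label{q:resolv}
(\varsigma+\Lambda+B'(W_-))Y=g\quad\Longrightarrow\quad|Y|_2\le C|g| .
\end{equation}

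Since $|AY|\le|(\varsigma+\Lambda)Y|$, interpolation gives $|Y|_2\le C(|g|+|Y|)$. Apply \eqref{q:lin1} on $(-\infty,0]$ to the real and imaginary parts of $\ex^{\varsigma t}Y$. This yields $|Y|\le C(|g|+|\Pi_NY^0|)$. The slow part of the equation gives $|\varsigma|\,|\Pi_NY^0|\le C(|g|+|Y|)$. Together these prove \eqref{q:resolv} for $|\varsigma|$ larger than some constant.

If \eqref{q:resolv} failed for bounded $\varsigma$, there would be a sequence $\eps\to0$ with $|Y|=1$ and $g\to0$. Then $Y$ is bounded in $H^2$ and $LY\to0$. A subsequence converges to an eigenvector excluded by the choice of $\eta_1$. This proves \eqref{q:resolv}. As the resolvent is compact, the operator in \eqref{q:resolv} is invertible.

On $(-\infty,T]$ define
\[
\|g\|_{\rm I}=\|\ex^{-\eta_1t}g\|_{L^2H},\qquad \|Y\|_{\rm II}=\|\ex^{-\eta_1t}Y\|_{L^\infty H^1\cap L^2H^2}.
\]
By Plancherel's theorem and the $H^1$ energy estimate, $\dy_t+\Lambda+B'(W_-)$ has a right inverse that is bounded from $\|\cdot\|_{\rm I}$ to $\|\cdot\|_{\rm II}$, uniformly in $\eps$. By a Neumann series, the same holds for $\dy_t+\Lambda+B'(W_b)$ on $(-\infty,-T_0]$, where $T_0$ is large and independent of $\eps$.

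Beyond $-T_0$ we solve the initial value problem. Since $W_b$ is independent of $z$, we have $|(B'(W_b)Y,Y)|\le\sup|\nabla b|\,|Y|^2$. Gronwall's lemma and the $H^1$ energy estimate give a right inverse $\mathcal S$ on $(-\infty,T]$ with
\[
\|\mathcal Sg\|_{\rm II}\le C\ex^{\Gamma T}\|g\|_{\rm I}.
\]

\medskip\noindent\emph{Step 4: two points of the attractor.}
By \eqref{q:res}, the field $W=W_b+\delta X+Y$ solves \eqref{q:dW} on $(-\infty,T]$ if
\[
Y=-\mathcal S\bigl(\delta\Em+B(\delta X+Y,\delta X+Y)\bigr).
\]
By \eqref{q:B} and \eqref{q:XE},
\begin{align*}
&\|B(Y_1,Y_2)\|_{\rm I}\le C\ex^{\eta T}\|Y_1\|_{\rm II}\|Y_2\|_{\rm II},\\
&\|X\|_{\rm II}+(C_*\gamma)^{-n}\|\Em\|_{\rm I}\le C\omega^2\ex^{\eta T}.
\end{align*}
Take $\delta=\ex^{-C_3\omega}$ with $C_3$ large. The contraction principle gives a real solution $Y$ with
\[
\|Y\|_{\rm II}\le C\omega^2\ex^{(\Gamma+\eta)T}(C_*\gamma)^n\delta+\ex^{C\omega}\delta^2,
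\]
where $C$ is independent of $C_3$. By \eqref{q:g0}, for large $C_3$ and $\omega$,
\[
|Y(t_*)|\le\eps\,\delta\,\ex^{-\eta T}.
\]
The solution $W$ is bounded in the past, and it extends to all later times by Theorem~0. Hence $W(t_*)$ and $W_b(t_*)$ both lie in $\Att$. Their difference is $Z=\delta X(t_*)+Y(t_*)$, which satisfies \eqref{q:low} by \eqref{q:star}.

\medskip\noindent\emph{Step 5: almost every box.}
Let $\mathcal B$ be the set of $\gamma=(2\pi/L_3)^2$ for which the conclusion of the theorem fails. We have shown that $\mathcal B\cap(0,\gamma_1)$ has outer measure at most $\vartheta\gamma_1$ whenever $\gamma_1\le\gamma_0(\vartheta)$.

For an integer $l\ge1$, consider the scaling
\[
W\mapsto lW(lx,ly,lz,l^2t),\qquad f\mapsto l^3f(lx,ly,lz),\qquad \eps\mapsto\eps/l^2 .
\]
It turns solutions with periods $(L_1,L_2,lL_3)$ into solutions with periods $(L_1,L_2,L_3)$, and it preserves \eqref{q:low} up to the value of $C$. So $\gamma\in\mathcal B$ implies $\gamma/l^2\in\mathcal B$. Letting $l\to\infty$, we see that $\mathcal B\cap(0,\gamma_2)$ has outer measure at most $\vartheta\gamma_2$ for every $\gamma_2>0$. Since $\vartheta$ is arbitrary, $\mathcal B$ is a null set. \qed

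\appendix
\section{}

\noindent{\bf Proof of Lemma~\ref{t:abs}.}
We combine a local estimate with the quasi-geostrophic limit, in the spirit of \cite{em,bmn}. The bound on $\dy_tW^0$ in \eqref{q:abs} follows from the bound on $W$ and the slow equation, so we prove the other two.

\medskip\noindent\emph{Step 1: a local estimate.}
For each $M\ge1$ there exist $\tau\in(0,1]$ and $K$, depending only on $M$ and $R$, such that
\begin{equation}\label{q:loc}
|W(t_0)|_1\le M\quad\Longrightarrow\quad|W(t)|_{7/4}\le K\quad\text{for }t_0+\tau/2\le t\le t_0+\tau .
\end{equation}
To prove this, write $W_z=\dy_zW$. We have $|\dy_zu\cdot\nabla W|\le c|\nabla W||W_z|$ pointwise. The proof of Lemma~\ref{t:tri} and the Sobolev inequality give
\[
|B(W,W)|^2\le c|W|_1|W|_2\bigl(|W|_1^2+|W_z||W_z|_1\bigr).
\]
Test \eqref{q:dW} with $-\dy_z^2W$ and with $-\Delta W$. The operator $L$ drops out, and
\begin{align*}
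&\ddt|W_z|^2+\mu|W_z|_1^2\le c|W|_1^4|W_z|^2+cR^2,\\
&\ddt|W|_1^2+\mu|W|_2^2\le c\bigl(|W|_1^4+|W_z|^2|W_z|_1^2\bigr)|W|_1^2+cR^2 .
\end{align*}
As long as $|W|_1\le M'$ and $t-t_0\le\tau:=M'^{-4}\le1$, these inequalities bound $|W|_1^2$ and $\int|W|_2^2$ by a constant depending on $M$ and $R$ but not on $M'$. For large $M'$, continuity shows that these bounds hold on all of $[t_0,t_0+\tau]$. In particular, $w=|W|_{3/2}$ is bounded in $L^4$ on this interval.

Choose $t_1\in[t_0,t_0+\tau/2]$ with $|W(t_1)|_2\le K$. For $s=3/2$ and $s=7/4$, Duhamel's formula gives
\[
|W(t)|_s\le K+c\int_{t_1}^t(t-t')^{-s/2}w(t')^2\dd t' .
\]
For $s=3/2$, the Hardy--Littlewood--Sobolev inequality bounds the $L^{20}$ norm of the integral by $c\|w\|_{L^4}\|w\|_{L^{20}}$. Split the interval into a bounded number of pieces on which $\|w\|_{L^4}$ is small. Treating them in turn gives $\|w\|_{L^{20}}\le K$. Since $t^{-7/8}\in L^{10/9}(0,1)$, the case $s=7/4$ then gives $|W|_{7/4}\le K$. These are a priori estimates, valid while $W$ remains bounded in $H^{7/4}$. Local existence in that space extends them to the whole interval, which proves \eqref{q:loc}.

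\medskip\noindent\emph{Step 2: the limit equation.}
After a time depending on $|W_0|$, the energy inequality gives
\begin{equation}\label{q:en}
|W(t)|^2+\int_t^{t+1}|W|_1^2\le c(R^2+1).
\end{equation}
Take any $\eps_n\to0$, any $\|f_n\|_{\rm g}\le R$, and any solutions $W_n$ satisfying \eqref{q:en} for $t\ge-n$. It suffices to show that, along a subsequence, $|W_n(0)|_{7/4}\le K_0(R)$ for large $n$ and $|W_n^\eps(0)|_{3/2}\to0$.

Put $V_n=\ex^{tL/\eps_n}W_n$. Writing the nonlinearity in divergence form gives $|B(W,W)_k|\le c|k||W|_1|W|$. So each Fourier coefficient of $V_n$ is bounded in $H^1_{\rm loc}(\Real)$. Along a subsequence, $V_n\to V$ and $f_n\to\bar f$ coefficientwise, locally uniformly in time. By \eqref{q:en}, also $V_n\to V$ in $L^2_{\rm loc}H$.

For fixed $k$ and large $N$, replacing $W_n$ by $\Pi_NW_n$ changes $B(W_n,W_n)_k$ by at most $c_k|W_n|_1^2/N$. For a trigonometric polynomial $Y$, identity \eqref{q:ertel} shows that the average over $t'$ of $q(B(\ex^{-t'L}Y,\ex^{-t'L}Y))$ is $v^0\cdot\nabla_2q(Y)$, where $v^0$ is the velocity of $Y^0$. Hence, by the Riemann--Lebesgue lemma, $\bar W=V^0$ and $q=q(\bar W)$ satisfy
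\begin{equation}\label{q:qg}
\dy_tq+\bar v\cdot\nabla_2q=\mu\Delta q+q(\bar f)
\end{equation}
in the sense of distributions, with $q\in L^2_{\rm loc}L^2$ and $\bar v\in L^2_{\rm loc}H^1$.

Regard \eqref{q:qg} as a linear equation for $q$. Its solutions in $L^2_{\rm loc}L^2$ are determined by their initial data. Indeed, the mollified difference of two solutions satisfies the homogeneous equation up to a commutator. The commutator tends to zero in $L^1$ by \cite[Lemma~II.1]{dl}, and the $L^1$ estimate applies.

So from any time $t_0$ with $q(t_0)\in L^2$, the function $q$ coincides with the solution in $L^\infty L^2\cap L^2H^1$ given by the energy method. By \eqref{q:en}, we may let $t_0\to-\infty$ with $|q(t_0)|$ bounded. We obtain
\[
|\bar W(t)|_1\le M_0:=cR\quad\text{for all }t,\qquad \bar W\in L^2_{\rm loc}H^2 .
\]
In particular, $\bar W$ satisfies the energy equality
\[
\tfrac12\ddt|\bar W|^2+\mu|\bar W|_1^2=(\bar f,\bar W).
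\]

\medskip\noindent\emph{Step 3: the waves vanish.}
Pass to a further subsequence so that the measures $|W_n|_1^2\dd t$ converge weakly to a measure $\mathfrak m$. Then $\mathfrak m\ge|V|_1^2\dd t$. By the Riemann--Lebesgue lemma, $(f_n,W_n)\to(\bar f,\bar W)$ as distributions. Take the limit in the energy equality for $W_n$, and subtract the one for $\bar W$:
\[
\tfrac12\ddt|V^\eps|^2=-\mu\bigl(\mathfrak m-|\bar W|_1^2\bigr)\le-\mu|V^\eps|_1^2 .
\]
Since $|V^\eps|$ is bounded on $\Real$, it follows that $V^\eps=0$ and $\mathfrak m=|\bar W|_1^2\dd t$.

Let $\tau$ correspond to $M=M_0+1$ in \eqref{q:loc}. For large $n$ there is a $t_0\in[-\tau,-\tau/2]$ with $|W_n(t_0)|_1\le M$. Hence $|W_n(0)|_{7/4}\le K_0(R)$. Each Fourier coefficient of $W_n^\eps(0)$ tends to zero, so $|W_n^\eps(0)|_{3/2}\to0$. \qed

\end{document}
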